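\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\WO}{\mathsf{WO}(\RR)}
\newcommand{\OR}{\mathrm{OR}}

\title[PUCs from translates]{Partitions of $\RR^3$ into unit circles from translates:\\ a short proof of Fatalini's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
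Fatalini proved that a partition of $\RR^3$ into unit circles (PUC) can exist when the reals cannot be well-ordered: there is one in a model of $\ZF+\DC+\neg\WO$, and there is one in the Cohen model. We derive both results from one elementary lemma, which covers a small set of points all at once by translates of a single circle. The proof uses no forcing with partial partitions, no amalgamation and no transcendence degrees. Our model of $\DC$ also has no Vitali set.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the amount of choice needed to partition $\RR^3$ into circles of radius one. Such a partition is called a \textbf{PUC}. The classical construction runs through a well-ordering of $\RR^3$ and adds one circle at a time. Fatalini \cite{Fatalini} showed that the existence of a PUC nevertheless does not imply that the reals can be well-ordered ($\WO$), even under Dependent Choices ($\DC$), and that it does not imply Countable Choice ($\mathsf{AC}_\omega$).

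We give a simpler proof of these results. The idea is to treat many points in one step of the recursion. Given a small set of uncovered points, we pick \emph{one} unit circle $C$ through the origin and assign the circle $x+C$ to each point $x$ of the set. If the plane of $C$ is in general position, the new circles lie in distinct parallel planes, so they are disjoint. The points never have to be enumerated.

This gives a criterion in $\ZF$. For $T\subseteq\RR$, call a set $X$ \emph{$T$-small} if $T$ cannot be covered by a family of finite sets indexed by $X\times X$.

\begin{mainthm}[see Theorem \ref{th:criterion}]\label{main:criterion}
Assume $\ZF$. If $T$ is a well-orderable set of reals and $\RR^3$ is the union of an increasing well-ordered sequence of $T$-small sets, then there is a PUC.
\end{mainthm}

In the two models below, the hypothesis is verified by counting.

\begin{mainthm}[see Theorem \ref{th:DC}]\label{main:DC}
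After adding $\omega_1$ Cohen reals to any model of $\ZFC$, there is a PUC $\cP$ such that
\[L(\RR,\cP)\models \ZF+\DC+\neg\WO+\text{``$\cP$ is a PUC''}.\]
Moreover, $L(\RR,\cP)$ contains no Vitali set.
\end{mainthm}

\begin{mainthm}[see Theorem \ref{th:Cohen}]\label{main:Cohen}
The Cohen--Halpern--L\'evy model contains a PUC.
\end{mainthm}

These contain Theorems 2 and 3 of \cite{Fatalini}. The absence of a Vitali set is an additional conclusion. Theorem 1 of \cite{Fatalini} is a general forcing theorem, which our argument does not need. For completeness we give it a direct proof in the Appendix.

\subsection{Earlier work on PUCs}

The existence of a PUC in $\ZFC$ is due to Conway and Croft \cite{CC}; see also Jonsson and W\"astlund \cite{JW}. From the classical proof we borrow the way a circle is chosen: first its plane, then its center. Without choice, Szulkin \cite{Szulkin} partitioned $\RR^3$ into circles of varying radii, and Asimov, Frick, Harrison and Pegden \cite{AFHP} partitioned an open subset of $\RR^3$ into unit circles. We do not settle whether $\ZF$ alone yields a PUC, or whether a PUC can be Borel.

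The only earlier constructions of a PUC under $\neg\WO$ that we know are those of \cite{Fatalini}. There, the model of $\DC$ is obtained by adding $\omega_1$ Cohen reals and then forcing with the PUCs of intermediate models, ordered by an algebraic independence condition. The central step is to amalgamate PUCs from mutually generic extensions. For the Cohen model, finitely many PUCs are amalgamated at once, using a theorem of Fatalini and Schindler on transcendence degrees \cite{FS}. Lemma \ref{lem:step} replaces all of these steps. In particular, our model of $\DC$ is found inside the Cohen extension, with no second forcing.

\subsection{Related work in choiceless models}

The strategy of exhausting the reals by small layers, and treating a whole layer in one step, comes from work on two-point sets in the plane. Chad, Knight and Suabedissen \cite{CKS} constructed such sets inside unions of concentric circles. Miller \cite{Miller} used their construction to get a two-point set under $\neg\WO$. Beriashvili and Schindler \cite{BS} drew from it a sufficient condition which holds in the Cohen model. Theorem \ref{main:criterion} is an analogue for PUCs, and what we add is the use of translates to treat a layer.

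The finite modifications in Section \ref{sec:DC} go back to Feferman \cite{Feferman}. For Hamel bases and other special sets of reals under $\neg\WO$, see \cite{BSWY,BCSWY,LZ,Schilhan}.

\section{Preliminaries}

Everything in this section is standard, and none of it is used in Section \ref{sec:setup}.

Let $\bC(I)$ be the poset of finite partial functions from $I\times\omega$ to $\omega$. It adds a Cohen real for each element of $I$. We identify a generic filter with its union $g\colon I\times\omega\to\omega$, and call $g(i,\cdot)$ the $i$th \textbf{row} of $g$. The poset is ccc, so it preserves cardinals. Every subset of $\omega$ in the extension has a \textbf{nice name}, given by countably many countable antichains. The value of such a name depends on only countably many entries of $g$. See \cite[Chapter VII]{Kunen}.

We write $g'=^*g$ if $g'$ and $g$ differ in finitely many entries. Such a $g'$ is the image of $g$ under an automorphism of $\bC(I)$ from the ground model $V$. Hence $g'$ is generic and $V[g']=V[g]$. The same holds if $g'$ is obtained by permuting finitely many rows of $g$.

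Let $\cP$ be a set of points or of circles in a Euclidean space, so that its members are coded by reals. Then $L(\RR,\cP)$ is the least inner model of $\ZF$ containing $\cP$ and all reals. As usual, a fixed formula defines in $L(\RR,\cP)$, from the parameter $\cP$, a surjection
\[\Phi_\cP\colon \OR\times\wp(\omega)\to L(\RR,\cP).\]

\begin{lemma}[$\ZFC$]\label{lem:DC}
$L(\RR,\cP)\models\DC$.
\end{lemma}

\begin{proof}
In $L(\RR,\cP)$, let $E$ be a relation on a set $B$ such that every element has an $E$-successor, and let $b_0\in B$. Using choice outside $L(\RR,\cP)$, recursively pick $r_n\subseteq\omega$ such that $b_n\mathrel{E}\Phi_\cP(\xi,r_n)$ for some $\xi$, and put $b_{n+1}=\Phi_\cP(\xi,r_n)$ for the least such $\xi$. The sequence $(r_n)_{n<\omega}$ is coded by a real. From it and $b_0$, the model $L(\RR,\cP)$ recovers $(b_n)_{n<\omega}$.
\end{proof}

\begin{definition}\label{def:H}
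Let $g$ be $\bC(\omega)$-generic over $L$, and let $A$ be the set of its rows. The \textbf{Cohen--Halpern--L\'evy model} $H$ consists of the sets that are hereditarily definable in $L[g]$ from ordinals, $A$, and finitely many members of $A$.
\end{definition}

This is a model of $\ZF$ in which the infinite set $A$ has no countably infinite subset \cite{Cohen,HL}. So $\mathsf{AC}_\omega$ and $\WO$ fail in $H$. We regard a finite tuple from $A$ as coded by a subset of $\omega$.

\begin{lemma}\label{lem:reals}
Every $u\subseteq\omega$ in $H$ belongs to $L[a]$ for some $a\in A^{<\omega}$.
\end{lemma}

\begin{proof}
Write $u=\{n: L[g]\models\varphi(n)\}$, where the parameters of $\varphi$ are ordinals, $A$, and the tuple $a$ of the first $k$ rows. Let $p$ be a condition that agrees with $g$ on these rows. By genericity, some permutation of finitely many of the other rows turns $g$ into a generic extending $p$. This changes none of $L[g]$, $A$ and $a$. So $n\in u$ if and only if some such $p$ forces $\varphi(n)$, which defines $u$ in $L[a]$.
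\end{proof}

\section{General criterion}\label{sec:setup}

In this section we work in $\ZF$.

\begin{definition}
Let $T\subseteq\RR$. A set $X$ is \textbf{$T$-small} if for every family $(F_{x,y})_{x,y\in X}$ of finite sets, some element of $T$ lies in no $F_{x,y}$.
\end{definition}

\begin{remark}\label{rem:count}
Suppose that, in a model $N$ of $\ZFC$, the set $T$ is infinite and $|X|<|T|$. Then $X$ is $T$-small in $N$. It is also $T$-small in every inner model of $N$ containing $X$ and $T$, since a family of finite sets in the inner model is one in $N$.
\end{remark}

\begin{notation}
For $t\in\RR$ and $z\in\RR^3$, let
\[\ell_t(z)=z_1+tz_2+t^2z_3,\]
and let $\pi_t$ be the plane $\ell_t=0$. For $s\in\RR$, the vector $v=(-t-st^2,\,1,\,s)$ lies in $\pi_t$. Let $C_{t,s}$ be the unit circle in $\pi_t$ with center $v/\|v\|$. For fixed $t$, distinct values of $s$ give distinct circles, and all of them pass through the origin.
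\end{notation}

\begin{lemma}\label{lem:step}
Let $X\subseteq\RR^3$ be $T$-small. Let $P$ be a family of pairwise disjoint unit circles, each of which meets $X$, and let $Y=X\setminus\bigcup P$. Then there are $t,s\in T$ such that the circles $x+C_{t,s}$, for $x\in Y$, are disjoint from one another and from $\bigcup P$.
\end{lemma}

\begin{proof}
For distinct $x,y\in X$, the expression $\ell_t(x-y)$ is a nonzero polynomial in $t$, with at most two roots. By smallness, fix $t\in T$ which is a root of none of these polynomials. Then the parallel planes $x+\pi_t$, for $x\in X$, are pairwise disjoint. So the circles $x+C_{t,s}$ are pairwise disjoint, whatever $s$ is.

Now let $x\in Y$ and $y\in X\setminus Y$, and let $D_y$ be the circle of $P$ through $y$. Since $y\notin x+\pi_t$, the circle $D_y$ meets the plane $x+\pi_t$ in at most two points. These points differ from $x$, because $x\notin\bigcup P$. In a plane, at most two unit circles pass through two given distinct points. Hence
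\[F_{x,y}=\{s\in\RR : (x+C_{t,s})\cap D_y\neq\emptyset\}\]
has at most four elements. By smallness, some $s\in T$ lies in none of these sets. Every circle of $P$ is of the form $D_y$, so $t$ and $s$ are as required.
\end{proof}

\begin{theorem}[$\ZF$]\label{th:criterion}
Let $\prec$ be a well-ordering of a set $T\subseteq\RR$. Let $(X_\alpha)_{\alpha<\lambda}$ be a $\subseteq$-increasing sequence of $T$-small sets with union $\RR^3$. Then there is a PUC, defined by a fixed formula from $\prec$ and $(X_\alpha)_{\alpha<\lambda}$.
\end{theorem}

\begin{proof}
We define an increasing sequence of families $P_\alpha$ of pairwise disjoint unit circles, such that $P_\alpha$ covers $X_\alpha$ and every circle of $P_\alpha$ meets $X_\alpha$.

At stage $\alpha$, Lemma \ref{lem:step} applies to $X=X_\alpha$ and $P=\bigcup_{\beta<\alpha}P_\beta$. Among the pairs $(t,s)$ satisfying its conclusion, take the least in the lexicographic order given by $\prec$, and put
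\[P_\alpha=P\cup\{x+C_{t,s} : x\in X_\alpha\setminus\textstyle\bigcup P\}.\]
Since $x\in x+C_{t,s}$, this family has the required properties. Then $\bigcup_{\alpha<\lambda}P_\alpha$ is a PUC.
\end{proof}

\section{Main application: a model of Dependent Choices}\label{sec:DC}

A \textbf{Vitali set} is a set of reals meeting each coset of $\QQ$ in exactly one point. A well-ordering of $\RR$ yields one. We apply Theorem \ref{th:criterion} to layers that are unaffected by finite changes of the generic.

\begin{theorem}\label{th:DC}
Let $V$ be a model of $\ZFC$ and let $g$ be $\bC(\omega_1)$-generic over $V$. Then there is $\cP\in V[g]$ such that
\[L(\RR,\cP)^{V[g]}\models\ZF+\DC+\neg\WO+\text{``$\cP$ is a PUC''}.\]
Moreover, this model contains no Vitali set.
\end{theorem}

\begin{proof}
In $V$, let $\kappa=2^{\aleph_0}=\aleph_1^{\aleph_0}$, fix a well-ordering $\prec$ of $T=\RR^V$, and list the nice names for subsets of $\omega$ as $(\tau_\xi)_{\xi<\kappa}$. In $V[g]$, fix a surjection $e\colon\wp(\omega)\to\RR^3$ definable without parameters, and let
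\[X_\alpha=\{e(\tau_\xi^{g'}) : \xi<\alpha,\ g'=^*g\}\qquad(\alpha<\kappa).\]
These sets increase, and their union is $\RR^3$. Each $\tau_\xi$ depends on countably many entries, so it takes only countably many values as $g'$ varies. Thus $|X_\alpha|\leq|\alpha|+\aleph_0<\kappa=|T|$, and $X_\alpha$ is $T$-small by Remark \ref{rem:count}.

Let $\cP$ be the PUC that Theorem \ref{th:criterion} defines in $V[g]$, and let $W=L(\RR,\cP)^{V[g]}$. Then $\cP$ is a PUC in $W$, and $W\models\ZF+\DC$ by Lemma \ref{lem:DC}. Note that replacing $g$ by any $g'=^*g$ gives the same model $V[g]$ and the same sequence $(X_\alpha)_{\alpha<\kappa}$, hence the same $\cP$.

Suppose that $Z=\Phi_\cP(\eta,r)\in W$ is a Vitali set. Fix a nice name for $r$, and a row $\beta<\omega_1$ that this name does not mention. The definition of $Z$ gives a name $\dot Z$ such that $\dot Z^{g'}=Z$ whenever $g'=^*g$ agrees with $g$ outside row $\beta$. Let
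\[c(g)=\sum_{n<\omega}\bigl(g(\beta,n)\bmod 2\bigr)\,2^{-n}.\]
There is $q\in\QQ$ with $c(g)+q\in Z$, and some finite $p\subseteq g$ forces $c(\dot g)+q\in\dot Z$. Pick $n$ with $(\beta,n)\notin\operatorname{dom}(p)$, and obtain $g'$ from $g$ by adding $1$ to the entry at $(\beta,n)$. Since $p\subseteq g'$, we get $c(g')+q\in Z$. But $c(g')-c(g)=\pm2^{-n}$, so $Z$ meets a coset of $\QQ$ twice, a contradiction. Hence $W$ has no Vitali set, and so no well-ordering of the reals.
\end{proof}

\section{Application to the Cohen--Halpern--L\'evy model}

\begin{theorem}\label{th:Cohen}
The model $H$ of Definition \ref{def:H} satisfies $\ZF+\neg\mathsf{AC}_\omega+{}$``there is a PUC''.
\end{theorem}

\begin{proof}
Only the existence of a PUC needs proof. The models $L\subseteq H\subseteq L[g]$ have the same $\omega_1$. Working in $H$, let $T=\RR\cap L$ with its constructible well-ordering, fix a surjection $e\colon\wp(\omega)\to\RR^3$, and put
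\[X_\alpha=\{e(u) : u\subseteq\omega \text{ and } u\in L_\alpha[a]\text{ for some }a\in A^{<\omega}\}\qquad(\alpha<\omega_1).\]
These sets increase. By condensation, $\wp(\omega)\cap L[a]\subseteq L_{\omega_1}[a]$, so by Lemma \ref{lem:reals} their union is the $\RR^3$ of $H$.

In $L[g]$ the set $A$ is countable, so each $X_\alpha$ is countable there, while $T$ is uncountable. By Remark \ref{rem:count}, each $X_\alpha$ is $T$-small in $H$. Now apply Theorem \ref{th:criterion} inside $H$.
\end{proof}

\section{Appendix}

Nothing above depends on this section. Here we give a direct proof of the general forcing theorem \cite[Theorem 1]{Fatalini}. The underlying idea, to amalgamate conditions from mutually generic extensions, is the one used in \cite{BCSWY,Fatalini,LZ}. We only shorten the argument, by exchanging the two generics.

We first recall the hypotheses from \cite[Section 3]{Fatalini}. Let $g$ be $\bC(\omega_1)$-generic over a model $V$ of $\ZFC$. Let $\psi(p)$ be the formula
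\[p\subseteq\RR^n\ \wedge\ \forall s\in[p]^{<\omega}\,\psi_1(s)\ \wedge\ \forall r\in\RR^m\,\exists s\in[p]^{<\omega}\,\psi_2(r,s),\]
where $\psi_1$ and $\psi_2$ are absolute between transitive models and $\ZFC\vdash\exists p\,\psi(p)$.

A poset $\bP\in V[g]$ \textbf{adds a real partition} according to $\psi$ if the following hold. Its conditions are the sets $p$ such that $V[x]\models\psi(p)$ for some real $x$. Any such $x$ is computable from finitely many members of $p$, so that $V[x]=V[p]$. Finally, $q\leq p$ is the conjunction of $q\supseteq p$ and an absolute formula. There are two further properties that $\bP$ may have.
\begin{itemize}
\item \textbf{Extendability.} Let $x$ be a real and let $p\in V[x]$ be a subset of $\RR^n$ whose finite subsets satisfy $\psi_1$. Then there is a condition $q\supseteq p$ with $x\in V[q]$, and with $q\leq p$ if $p$ is a condition.
\item \textbf{Amalgamation.} The following holds for densely many $p$. If $g_1,g_2\in V[g]$ are mutually $\bC(\omega_1)$-generic over $V[p]$, then any $q_1,q_2\leq p$ with $q_i\in V[p][g_i]$ are compatible.
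\end{itemize}

We use one more classical fact: for each real $x\in V[g]$, the model $V[g]$ is a $\bC(\omega_1)$-extension of $V[x]$. Indeed, $x$ lies in the extension of $V$ by countably many rows of $g$. By the intermediate model theorem \cite{Grigorieff}, that extension is generic over $V[x]$ for a countable poset. The product of a countable poset with Cohen forcing is countable and atomless, hence equivalent to Cohen forcing. So the countable poset is absorbed by the remaining rows.

\begin{theorem}
Suppose that $\bP$ adds a real partition according to $\psi$, is $\sigma$-closed, and has extendability and amalgamation. Let $h$ be $\bP$-generic over $V[g]$, and let $\cP=\bigcup h$. Then
\[L(\RR,\cP)^{V[g,h]}\models\ZF+\DC+\neg\WO+\psi(\cP).\]
\end{theorem}

\begin{proof}
Lemma \ref{lem:DC} gives $\DC$. By $\sigma$-closure, $\bP$ adds no reals. For each real $r$, the set of conditions $p$ with $r\in V[p]$ is open, because $q\leq p$ implies $V[p]\subseteq V[q]$, and it is dense by extendability. So each $r\in\RR^m$ lies in $V[p]$ for some $p\in h$. Also, each finite subset of $\cP$ is contained in some $p\in h$. By absoluteness of $\psi_1$ and $\psi_2$, we get $\psi(\cP)$.

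Suppose that $\WO$ holds in $L(\RR,\cP)$. Then some condition $p$ forces that $\dot F=\Phi_{\dot\cP}(\xi,r)$ is an injection from $\wp(\omega)$ into the ordinals, for some $\xi$ and $r$. Strengthening $p$, we may assume that $r\in M:=V[p]$ and that $p$ is as in the definition of amalgamation. Pick $c\subseteq\omega$ in $V[g]\setminus M$, a condition $q\leq p$ and an ordinal $\eta$ with $q\Vdash\dot F(c)=\eta$.

The model $V[g]$ is a $\bC(\omega_1)$-extension of $M$. Since $V[q]$ is generated over $V$ by a real, both $q$ and $c$ lie in the extension of $M$ by countably many rows. Splitting the rows into two uncountable sets, we can therefore write
\[V[g]=M[g_1,g_2],\qquad q=\dot q^{g_1},\qquad c=\dot c^{g_1},\]
where $g_1,g_2$ are mutually $\bC(\omega_1)$-generic over $M$ and the names $\dot q,\dot c$ are in $M$. Some pair of finite conditions $s_1\subseteq g_1$, $s_2\subseteq g_2$ forces over $M$ the statement
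\[\dot q^{g_1}\in\bP,\qquad \dot q^{g_1}\leq p,\qquad \dot q^{g_1}\Vdash_\bP\dot F(\dot c^{g_1})=\eta.\]
Here $\bP$ and $\dot F$ stand for their definitions. These mention only $\xi$, $r$ and a predicate for $V$, and do not mention the generic.

Choose $g_1'=^*g_2$ extending $s_1$ and $g_2'=^*g_1$ extending $s_2$. The pair $(g_1',g_2')$ is generic over $M$ and also generates $V[g]$. So $q'=\dot q^{g_1'}$ is a condition below $p$ that forces $\dot F(c')=\eta$, where $c'=\dot c^{g_1'}$. Both $q'$ and $c'$ lie in $M[g_2]$. Since $M[g_1]\cap M[g_2]=M$, we have $c\neq c'$. By amalgamation, $q$ and $q'$ have a common extension. It forces $\dot F(c)=\dot F(c')$, which contradicts the choice of $p$.
\end{proof}

\end{document}
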